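\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmin}{r_{\min}}

\begin{document}

\title[A short proof of Minkowski non-measurability]{A short proof that lattice self-similar sets on the line are not Minkowski measurable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kombrink and Winter proved that a nontrivial self-similar subset of $\R$ is not Minkowski measurable if it is generated by a lattice iterated function system (IFS) with the open set condition (OSC). We give a short, self-contained proof by counting gaps. It needs neither renewal theory nor a specially constructed open set. In fact, OSC serves only to identify the dimension, so the result extends to every lattice IFS whose attractor has Minkowski dimension equal to the similarity dimension and less than one.
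\end{abstract}

\maketitle

\section{Introduction}

A set is Minkowski measurable if the volume of its $\e$-neighbourhood is asymptotic to a positive multiple of a power of $\e$. On the real line this property is governed by the lengths of the complementary intervals, as Lapidus and Pomerance \cite{LP93} showed in their work on the Weyl--Berry conjecture.

Lapidus \cite[Conjecture~3]{Lap93} conjectured that, for nontrivial self-similar sets with the open set condition (OSC), Minkowski measurability is equivalent to the generating iterated function system (IFS) being nonlattice. Measurability in the nonlattice case was established in \cite{Lap93,Fal95,Gat00}. The lattice case on the line was treated under extra geometric hypotheses in \cite{LvF00,KK15,KPW16} and settled by Kombrink and Winter \cite{KW20}. Their proof adapts Schief's construction \cite{Sch94} to obtain a special open set, applies a measurability criterion from \cite{KPW16} that rests on the renewal theorem, and then differentiates the resulting series term by term.

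In this note we replace all three steps by a count of gaps. Suppose that the attractor $F$ is Minkowski measurable of dimension $D$. Then the number of its gaps of length comparable to $\e$ is of order $\e^{-D}$, and each single length occurs only $o(\e^{-D})$ times. Cut $F$ into similar copies of size $K\e$, with $K$ large and fixed. A gap with both endpoints in one copy is the image of a large gap of $F$, so in the lattice case it has one of boundedly many lengths. Every other gap lies where the $\e$-neighbourhoods of two copies overlap, and measurability itself forces this overlap to be small. The two kinds together are too few.

Section~\ref{sec:prelim} fixes notation and describes the earlier work on which we draw. The results are stated in Section~\ref{sec:results}. Section~\ref{sec:proofs} contains the proofs, which do not invoke any of the results in Section~\ref{sec:known}.

\section{Preliminaries}\label{sec:prelim}

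\subsection{Minkowski measurability and gaps}
Write $\lambda$ for Lebesgue measure. For a nonempty compact set $A\subseteq\R$ and $\e>0$, let $A_\e:=\{x\in\R\mid \operatorname{dist}(x,A)\le\e\}$. The \emph{Minkowski dimension} of $A$ is $\dim_M(A):=1-\lim_{\e\searrow0}\log\lambda(A_\e)/\log\e$, provided the limit exists. The set $A$ is \emph{Minkowski measurable} if, with $D=\dim_M(A)$,
\[
\mathcal M(A):=\lim_{\e\searrow0}\e^{D-1}\lambda(A_\e)
\]
exists and lies in $(0,\infty)$.

A \emph{gap} of $A$ is a bounded component of $\R\setminus A$. Equivalently, it is a nonempty bounded open interval that misses $A$ and has both endpoints in $A$. We denote the length of a gap $G$ by $|G|$.

\subsection{Self-similar sets, open set condition and lattice systems}
An IFS is a family $\Phi=\{\phi_1,\dots,\phi_N\}$ of $N\ge2$ similarities of $\R$ with ratios $r_1,\dots,r_N\in(0,1)$. The maps may reverse orientation. The \emph{self-similar set} of $\Phi$ is the nonempty compact set $F$ with $F=\bigcup_i\phi_iF$ \cite{Hut81}, and $F$ is \emph{nontrivial} if $\dim_M(F)<1$. The \emph{similarity dimension} is the number $s>0$ with $\sum_i r_i^s=1$.

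We say that $\Phi$ satisfies \emph{OSC} if there is a nonempty open set $O$, called \emph{feasible}, whose images $\phi_1O,\dots,\phi_NO$ are pairwise disjoint subsets of $O$. We call $\Phi$ \emph{lattice} if there is $r\in(0,1)$ such that every $r_i$ is an integer power of $r$. This is the same as requiring the numbers $\log r_i$ to generate a discrete subgroup of $\R$. Otherwise $\Phi$ is \emph{nonlattice}.

For a word $\om=\om_1\cdots\om_k$ over $\{1,\dots,N\}$ put $\phi_\om:=\phi_{\om_1}\circ\dots\circ\phi_{\om_k}$ and $r_\om:=r_{\om_1}\cdots r_{\om_k}$. Let $\rmin:=\min_i r_i$. Given $\delta\in(0,1)$, start from the empty word, which has ratio $1$, and repeatedly replace any word $\om$ with $r_\om>\delta$ by the words $\om1,\dots,\om N$. The process stops at a finite set $W_\delta$. A replacement changes neither $\bigcup_\om\phi_\om F$ nor $\sum_\om r_\om^s$, so
\begin{equation}\label{eq:cut}
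F=\bigcup_{\om\in W_\delta}\phi_\om F,\qquad
\sum_{\om\in W_\delta}r_\om^s=1,\qquad
\rmin\delta<r_\om\le\delta\quad(\om\in W_\delta).
\end{equation}
If $O$ is feasible, a replacement also keeps the sets $\phi_\om O$ pairwise disjoint.

\subsection{Known results and related ideas}\label{sec:known}
Assume OSC. If $\Phi$ is nonlattice, then $F$ is Minkowski measurable by the theorem of Gatzouras \cite{Gat00}, which extends \cite{Lap93,Fal95}. If $\Phi$ is lattice and $F$ is nontrivial, non-measurability was proved
\begin{enumerate}
\item in \cite{LvF00}, when the interior $I$ of the convex hull of $F$ is feasible;
\item in \cite{KK15}, when the union of the sets $\phi_\om I$ over all words of some fixed length is feasible;
\item in \cite{KPW16}, when a certain parallel volume attached to a suitable feasible set is piecewise polynomial;
\item in \cite{KW20}, without any further assumption.
\end{enumerate}
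The conjecture in higher dimensions is discussed in \cite{FL26}.

Several ingredients of our proof are classical. Lemma~\ref{lem:gaps} is essentially one direction of the Lapidus--Pomerance criterion \cite{LP93}, see also \cite{Fal95}. We prove it by the usual monotone density argument, which was used for parallel volumes in \cite{RW13}. That highly repeated gap lengths obstruct measurability is familiar from the Cantor set and from lattice strings \cite{LP93,LvF00}. The difference between the summed parallel volumes of the pieces and the parallel volume of $F$ is the error term of the renewal equation in \cite{Gat00}, where it is estimated by means of an open set that meets $F$. What appears to be new here is to bound this difference by the measurability hypothesis alone, and to use it to count the gaps that do not come from a single piece.

\section{Main results}\label{sec:results}

Our aim is a new proof of the following theorem.

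\begin{theorem}[{\cite[Theorem~3.1]{KW20}}]\label{thm:main}
Let $\Phi$ be a lattice IFS on $\R$ that satisfies OSC and whose self-similar set $F$ is nontrivial. Then $F$ is not Minkowski measurable.
\end{theorem}

As in \cite{KW20}, the theorem of Gatzouras quoted above then gives the full dichotomy.

\begin{corollary}
For an IFS $\Phi$ on $\R$ with OSC and nontrivial self-similar set $F$, the set $F$ is Minkowski measurable if and only if $\Phi$ is nonlattice.
\end{corollary}

The only consequence of OSC that we need is the elementary bound $\dim_M(F)\ge s$. Thus the argument proves more.

\begin{theorem}\label{thm:general}
Let $\Phi$ be a lattice IFS on $\R$ with similarity dimension $s$ and self-similar set $F$. If $s\le\dim_M(F)<1$, then $F$ is not Minkowski measurable.
\end{theorem}

\begin{remark}
Since $\dim_M(F)\le s$ always holds, the hypothesis says that $\dim_M(F)=s<1$. By a theorem of Rapaport \cite{Rap22}, this is the case whenever $s<1$, the ratios are algebraic, and distinct words give distinct maps. So Theorem~\ref{thm:general} applies to $\{x/4,\ (x+1)/4,\ (x+u)/4\}$ for every irrational $u$, whether or not OSC holds.
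\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{The gaps of a Minkowski measurable set}

\begin{lemma}\label{lem:gaps}
Let $F\subseteq\R$ be compact and Minkowski measurable of dimension $D\in(0,1)$. Let $n(t)$ be the number of its gaps of length greater than $t$, and $m(t)$ the number of length exactly $t$. Then there is $c>0$ such that
\[
t^Dn(t)\to c\quad\text{and}\quad t^Dm(t)\to0\qquad\text{as }t\searrow0.
\]
\end{lemma}

\begin{proof}
Since $D<1$, we have $\lambda(F)=0$. Summing over the gaps $G$ and the two unbounded components of $\R\setminus F$ gives
\[
v(t):=\lambda(F_{t/2})=t+\sum_G\min\{|G|,t\}=\int_0^t\bigl(1+n(u)\bigr)\,du.
\]
By assumption $t^{D-1}v(t)\to a:=2^{D-1}\mathcal M(F)$. As $n$ is nonincreasing, for $h\in(0,1)$ we have
\[
\frac{v(t+ht)-v(t)}{ht^{1-D}}\le t^D\bigl(1+n(t)\bigr)\le\frac{v(t)-v(t-ht)}{ht^{1-D}}.
\]
As $t\searrow0$, the outer terms tend to $a\bigl((1+h)^{1-D}-1\bigr)/h$ and $a\bigl(1-(1-h)^{1-D}\bigr)/h$. Both of these tend to $c:=(1-D)a>0$ as $h\searrow0$. Hence $t^Dn(t)\to c$.

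For $q\in(0,1)$ we have $m(t)\le n(qt)-n(t)$, so $\limsup_{t\searrow0}t^Dm(t)\le c(q^{-D}-1)$. Now let $q\nearrow1$.
\end{proof}

\subsection{Counting gaps -- Proof of Theorem~\ref{thm:general}}
Let $D:=\dim_M(F)$, so that $0<s\le D<1$, and let $r\in(0,1)$ be as in the definition of a lattice IFS. Suppose that $F$ is Minkowski measurable. Put $M:=\mathcal M(F)$ and take $n$, $m$ and $c$ from Lemma~\ref{lem:gaps}. Fix $\eta>0$ and choose $\tau>0$ such that
\begin{equation}\label{eq:tau}
\bigl|t^{D-1}\lambda(F_t)-M\bigr|\le\eta\qquad\text{for }0<t\le\tau/\rmin.
\end{equation}
For $\e\in(0,\tau)$ let $W:=W_{\e/\tau}$. By \eqref{eq:cut},
\begin{equation}\label{eq:W}
\sum_{\om\in W}r_\om^D\le1\qquad\text{and}\qquad \tau\le\e/r_\om<\tau/\rmin\quad(\om\in W).
\end{equation}
Consider the $n(r\e)-n(\e)$ gaps of $F$ with length in $(r\e,\e]$. Call such a gap \emph{inherited} if there is $\om\in W$ for which $\phi_\om F$ contains both of its endpoints, and \emph{mixed} otherwise.

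\smallskip
\emph{Inherited gaps.} Suppose that both endpoints of $G$ lie in $\phi_\om F$. Since $\phi_\om F\subseteq F$ misses $G$, the interval $H:=\phi_\om^{-1}G$ is a gap of $F$. Its length is $|G|/r_\om>r\tau$ by \eqref{eq:W}, so there are at most $n(r\tau)$ possibilities for $H$. Moreover, $|G|=r_\om|H|$ belongs to $\{r^k|H|\mid k\in\mathbb Z\}$, and this set meets $(r\e,\e]$ in exactly one point. The inherited gaps therefore have at most $n(r\tau)$ different lengths, and their number is at most
\begin{equation}\label{eq:inherited}
n(r\tau)\sup_{r\e<t\le\e}m(t)\le n(r\tau)\,(r\e)^{-D}\sup_{0<t\le\e}t^Dm(t).
\end{equation}

\smallskip
\emph{Mixed gaps.} The endpoints of a mixed gap lie in $\phi_\om F$ and $\phi_{\om'}F$ for two distinct words $\om,\om'\in W$. Its length is at most $\e$, so it is contained in both $(\phi_\om F)_\e$ and $(\phi_{\om'}F)_\e$. Thus the function $\sum_{\om\in W}\mathbf 1_{(\phi_\om F)_\e}-\mathbf 1_{F_\e}$, which is nonnegative by \eqref{eq:cut}, is at least $1$ on every mixed gap. Integrating it and using \eqref{eq:tau} and \eqref{eq:W}, we obtain
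\begin{align*}
\sum_{G\text{ mixed}}|G|
&\le\sum_{\om\in W}r_\om\lambda(F_{\e/r_\om})-\lambda(F_\e)\\
&\le(M+\eta)\,\e^{1-D}\sum_{\om\in W}r_\om^D-(M-\eta)\,\e^{1-D}
\le2\eta\,\e^{1-D}.
\end{align*}
Each mixed gap is longer than $r\e$, so there are at most $2\eta\e^{-D}/r$ of them.

\smallskip
Adding this bound to \eqref{eq:inherited} gives
\[
\e^D\bigl(n(r\e)-n(\e)\bigr)\le r^{-D}n(r\tau)\sup_{0<t\le\e}t^Dm(t)+\frac{2\eta}{r}.
\]
Let $\e\searrow0$ with $\eta$ and $\tau$ fixed. Lemma~\ref{lem:gaps} yields $c(r^{-D}-1)\le2\eta/r$. The left side is positive and independent of $\eta$, while $\eta>0$ was arbitrary. This contradiction proves Theorem~\ref{thm:general}.\qed

\subsection{The dimension bound -- Proof of Theorem~\ref{thm:main}}
By Theorem~\ref{thm:general}, it is enough to show that OSC implies $\dim_M(F)\ge s$. This is part of the classical dimension formula \cite{Hut81}; we include the argument for completeness.

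Take a nonempty bounded open interval $B$ inside a feasible open set, a point $x\in F$, and $R>0$ with $B\subseteq[x-R,x+R]$. For $\delta\in(0,1)$, the intervals $\phi_\om B$ with $\om\in W_\delta$ are pairwise disjoint, and they lie in $F_{R\delta}$ because $\phi_\om(x)\in F$. By \eqref{eq:cut}, there are at least $\delta^{-s}$ of them and each has length at least $\rmin\delta\lambda(B)$. Hence $\lambda(F_{R\delta})\ge\rmin\lambda(B)\,\delta^{1-s}$, and so $\dim_M(F)\ge s$.\qed

\end{document}
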